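\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{conjecture}[proposition]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}

\title{Tuza's Conjecture for Claw-Free Graphs\\ of Large Average Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tuza conjectured that every graph $G$ satisfies $\tau(G)\le2\nu(G)$, where $\tau(G)$ is the least number of edges meeting all triangles and $\nu(G)$ is the largest number of edge-disjoint triangles. We prove the conjecture, with a constant smaller than $2$, for all claw-free graphs whose average degree exceeds an absolute constant. The same holds for unit disk graphs, and more generally whenever balls of radius $2$ have bounded independence number. The main tool is a local form of the Haxell--R\"odl theorem that applies to graphs with linearly many edges. We also show that the corresponding statement for all $K_{1,k}$-free graphs is equivalent to the full conjecture.
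\end{abstract}

\section{Introduction}

How many edges must be removed from a graph $G$ to destroy its triangles? Write $\tau(G)$ for this number and $\nu(G)$ for the largest number of pairwise edge-disjoint triangles in $G$. Each triangle of a packing costs at least one edge, and three edges for each triangle of a maximum packing suffice, so $\nu(G)\le\tau(G)\le3\nu(G)$. Tuza proposed that the factor $3$ can be lowered to the value attained by $K_4$ and $K_5$.

\begin{conjecture}[Tuza \cite{Tuza81,Tuza90}]
Every graph $G$ satisfies $\tau(G)\le2\nu(G)$.
\end{conjecture}

For general graphs, Haxell \cite{Haxell} obtained the factor $66/23$. This was recently lowered by Yi \cite{Yi}, by Wang \cite{Wang}, and then to $8/3$ by Vuong \cite{Vuong}.

Much of the work on the factor $2$ concerns graphs of small degree. The conjecture holds for planar graphs \cite{Tuza90}, for graphs of treewidth at most $6$ \cite{BFG}, and for graphs of maximum degree at most $7$ \cite{Gupta}. Puleo \cite{Puleo} proved it for all graphs of maximum average degree less than $7$. It is also known for $4$-colorable graphs \cite{LBT}, for threshold graphs \cite{Bonamy}, and with high probability for binomial random graphs \cite{KahnPark}.

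Dense graphs have been approached through linear programming. Krivelevich \cite{Krivelevich} showed that $\tau\le2\nu^*$, where $\nu^*$ is the fractional packing number. Haxell and R\"odl \cite{HaxellRodl} showed that $\nu^*-\nu=o(n^2)$ for $n$-vertex graphs. Together these give $\tau\le2\nu+o(n^2)$; see Yuster \cite{Yuster}. Baron and Kahn \cite{BaronKahn} showed that the factor $2$ is asymptotically tight for graphs of positive density, and Liu and Zeng \cite{LiuZeng} have recently studied the exact inequality under an edge-count condition. An error of $o(n^2)$ gives no information when the number of edges is close to linear.

In this paper we make the fractional method work at constant average degree for several large classes. A graph is \emph{claw-free} if it has no induced $K_{1,3}$. More generally, it is \emph{$K_{1,k}$-free} if it has no induced $K_{1,k}$.

\begin{theorem}\label{thm:claw}
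There is a constant $d_0$ such that every claw-free graph $G$ of average degree at least $d_0$ satisfies $\tau(G)\le\frac{95}{48}\nu(G)$.
\end{theorem}

A graph has \emph{local independence at most $\ell$} if, for every vertex $v$, the vertices at distance at most $2$ from $v$ induce a subgraph with independence number at most $\ell$. Such a graph is $K_{1,\ell+1}$-free.

\begin{theorem}\label{thm:local}
For all $k,\ell\ge2$ there is a constant $d_0$ such that the following holds. If $G$ is $K_{1,k+1}$-free, has local independence at most $\ell$, and has average degree at least $d_0$, then
\[\tau(G)\le\Bigl(2-\frac1{12k^2}\Bigr)\nu(G).\]
\end{theorem}

Both theorems need a degree hypothesis, since $K_4$ and $K_5$ belong to these classes. A common generalization would treat all $K_{1,k}$-free graphs of large degree, but that is as hard as the whole problem.

\begin{theorem}\label{thm:equiv}
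If Tuza's Conjecture is false, then for some fixed $k$ it fails for $K_{1,k}$-free graphs of arbitrarily large minimum degree.
\end{theorem}

We do not settle Tuza's Conjecture or improve the general factor. Our constants $d_0$ come from the triangle removal lemma and are very large, and claw-free graphs of moderate degree remain open.

Section~\ref{sec:summary} deduces Theorems~\ref{thm:claw} and~\ref{thm:local} from three lemmas, and Section~\ref{sec:consequences} gives some applications. In Section~\ref{sec:rounding} we round a fractional cover and show that edges of weight $0$ force a saving. Section~\ref{sec:pieces} contains the local form of the Haxell--R\"odl theorem, which Section~\ref{sec:strips} combines with the structure of claw-free graphs. Theorem~\ref{thm:equiv} is proved in Section~\ref{sec:stars}.

\section{Definitions and Proof Summary}\label{sec:summary}

Graphs are finite and simple. Throughout, $G$ has $n$ vertices and $m$ edges, and $\alpha$ denotes the independence number. When convenient we identify a triangle with its three edges. For a function $x$ on the edges we write $x(T)=\sum_{e\in T}x(e)$.

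Let $\cF$ be a family of triangles of $G$. A \emph{fractional cover} of $\cF$ is a function $x\colon E(G)\to[0,\infty)$ with $x(T)\ge1$ for all $T\in\cF$. A \emph{fractional packing} is a function $y\colon\cF\to[0,\infty)$ with $\sum_{T\ni e}y(T)\le1$ for every edge $e$. By duality, the least total weight of a fractional cover equals the greatest total weight of a fractional packing. We call this number $\tau^*(\cF)$.

Line graphs show that claw-free graphs can have unbounded local independence. We therefore work with a notion that contains both of our classes.

\begin{definition}
An \emph{$\ell$-decomposition} of $G$ consists of a spanning subgraph $J$ and a set $\cQ$ of cliques of $G$, called \emph{hubs}, such that:
\begin{enumerate}[(i)]
\item every edge of $G$ belongs to $J$ or has both ends in one hub;
\item every component of $J$ meets at most two hubs; and
\item $J$ has local independence at most $\ell$.
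\end{enumerate}
The components of $J$ are called \emph{strips}. A \emph{junction} is a nonempty intersection of two distinct hubs.
\end{definition}

By (ii), each vertex lies in at most two hubs. Hence distinct pairs of hubs have disjoint intersections.

\begin{definition}
Fix a decomposition and a positive integer $L$. A triangle is \emph{$L$-scattered} if there are distinct hubs $Q,Q',Q''$ such that the triangle has one vertex in each of $Q\cap Q'$, $Q\cap Q''$, and $Q'\cap Q''$, and each of these junctions has fewer than $L$ vertices. Let $\cF_L$ be the family of triangles of $G$ that are not $L$-scattered.
\end{definition}

A triangle contained in a hub is never scattered. In a line graph, the scattered triangles arise from triangles of the root graph. They need not lie in any dense part of $G$, so we leave them out of the linear program and cover them separately.

\begin{lemma}\label{lem:structure}
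Every claw-free graph has a $7$-decomposition.
\end{lemma}

\begin{lemma}\label{lem:pack}
For every $\ell$ and every $\eps\in(0,1)$ there are $L$ and $C$ such that every graph $G$ with an $\ell$-decomposition satisfies
\[\tau^*(\cF_L)\le\nu(G)+\eps m+Cn.\]
\end{lemma}

\begin{lemma}\label{lem:cover}
Let $k\ge2$, and let $G$ be a $K_{1,k+1}$-free graph with an $\ell$-decomposition. For every $L$,
\[\tau(G)\le\Bigl(2-\frac1{12k^2}\Bigr)\tau^*(\cF_L)-\frac m{1000k^2}+(L+1)n.\]
\end{lemma}

Assuming these lemmas, we obtain the following.

\begin{theorem}\label{thm:general}
For all $k,\ell\ge2$ there is $C'$ such that every $K_{1,k+1}$-free graph $G$ with an $\ell$-decomposition satisfies
\[\tau(G)\le\Bigl(2-\frac1{12k^2}\Bigr)\nu(G)-\frac m{2000k^2}+C'n.\]
\end{theorem}

\begin{proof}
Take $L$ and $C$ from Lemma~\ref{lem:pack} with $\eps=1/(4000k^2)$, and substitute its bound into Lemma~\ref{lem:cover}. The conclusion holds with $C'=2C+L+1$.
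\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:claw} and~\ref{thm:local}]
If the average degree is at least $4000k^2C'$, then the last two terms in Theorem~\ref{thm:general} have nonpositive sum. For Theorem~\ref{thm:claw}, take $k=2$ and use Lemma~\ref{lem:structure}. For Theorem~\ref{thm:local}, use the decomposition with $J=G$ and no hubs.
\end{proof}

\section{Consequences}\label{sec:consequences}

Theorem~\ref{thm:claw} applies to line graphs of multigraphs, quasi-line graphs, proper circular-arc graphs, and complements of triangle-free graphs, since all of these are claw-free. Without any degree hypothesis, Theorem~\ref{thm:general} gives an additive form.

\begin{corollary}
There is a constant $C$ such that every $n$-vertex claw-free graph satisfies $\tau(G)\le\frac{95}{48}\nu(G)+Cn$.
\end{corollary}

Theorem~\ref{thm:local} covers many geometric graphs, including models in which a positive proportion of the adjacencies may be chosen by an adversary.

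\begin{corollary}
Fix a dimension $s$ and a number $\rho\in(0,1]$. Let $V(G)$ be a set of points in an $s$-dimensional normed space. Suppose that points at distance at most $\rho$ are adjacent and points at distance more than $1$ are nonadjacent. If the average degree of $G$ is sufficiently large in terms of $s$ and $\rho$, then $\tau(G)<2\nu(G)$.
\end{corollary}

\begin{proof}
Consider an independent set of vertices within graph distance $2$ of $v$. The balls of radius $\rho/2$ around these vertices are disjoint and lie in the ball of radius $2+\rho/2$ around $v$. Comparing volumes, $G$ has local independence at most $(1+4/\rho)^s$. Apply Theorem~\ref{thm:local}, noting that $G$ has a triangle once its degree is large.
\end{proof}

Unit disk graphs are $K_{1,6}$-free, so for them the factor is $2-\frac1{300}$.

When there are no hubs, there are no scattered triangles. Lemma~\ref{lem:pack} then becomes a sparse version of the Haxell--R\"odl theorem for triangles.

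\begin{corollary}
For all $\ell$ and $\eps>0$ there is $C$ such that every graph of local independence at most $\ell$ satisfies $\nu^*(G)-\nu(G)\le\eps m+Cn$.
\end{corollary}

\section{Edges of Weight Zero}\label{sec:rounding}

In this section we prove Lemma~\ref{lem:cover}. We use the bound of Caro \cite{Caro} and Wei \cite{Wei}: every graph $H$ satisfies
\begin{equation}\label{eq:CW}
\sum_{v\in V(H)}\frac1{d_H(v)+1}\le\alpha(H).
\end{equation}
By the Cauchy--Schwarz inequality, this implies Tur\'an's bound
\begin{equation}\label{eq:turan}
|V(H)|^2\le\alpha(H)\bigl(2|E(H)|+|V(H)|\bigr).
\end{equation}

Fix $G$, its decomposition, $k$, and $L$ as in Lemma~\ref{lem:cover}. We may assume $m>0$. Let $t=\tau^*(\cF_L)$, and let $x$ be an optimal fractional cover of $\cF_L$. Optimality gives $x(e)\le1$ for every $e$. Put
\[Z=\{e:x(e)=0\},\qquad O=\{e:x(e)=1\}.\]
If a triangle of $\cF_L$ has two edges in $Z$, then its third edge lies in $O$.

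The first proposition is a variant of the rounding argument of Krivelevich \cite{Krivelevich} that keeps track of the saving on $O$.

\begin{proposition}\label{prop:round}
We have $m-|Z|\le3t\le m$. Moreover, for every $E_0\subseteq E(G)$ there is a set of at most
\[2t-|O|+\tfrac12|E_0\cap Z|\]
edges that meets every triangle of $\cF_L$ and every triangle with all its edges in $E_0$.
\end{proposition}

\begin{proof}
The constant function $1/3$ is a fractional cover, so $3t\le m$. Let $y$ be an optimal fractional packing. By complementary slackness, $x(T)=1$ whenever $y(T)>0$, and $\sum_{T\ni e}y(T)=1$ whenever $e\notin Z$. Hence every function $f$ on $E(G)$ that vanishes on $Z$ satisfies
\begin{equation}\label{eq:slack}
\sum_e f(e)=\sum_T y(T)f(T).
\end{equation}
Taking the indicator function of $E(G)\setminus Z$ gives $m-|Z|\le3t$.

Now define
\[
f(e)=\begin{cases}
0&\text{if }x(e)=0,\\
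1/2&\text{if }0<x(e)<1/2,\\
1&\text{if }1/2\le x(e)<1,\\
2&\text{if }x(e)=1.
\end{cases}
\]
We claim that $x(T)=1$ implies $f(T)\le2$. If $T$ has an edge of weight $1$, then its other edges have weight $0$. If it has two edges of weight at least $1/2$, then its weights are $1/2,1/2,0$. In all other cases $f(T)\le1+\frac12+\frac12$. Thus \eqref{eq:slack} gives $\sum_e f(e)\le2t$.

Color the vertices with two colors, independently and uniformly at random. Select every edge of weight at least $1/2$. Also select every monochromatic edge that has positive weight or lies in $E_0$. The expected number of selected edges is
\[\sum_e f(e)-|O|+\tfrac12|E_0\cap Z|.\]
Every triangle has a monochromatic edge, so all triangles inside $E_0$ are met. A triangle of $\cF_L$ with no edge of weight at least $1/2$ has three edges of positive weight, so it is met as well.
\end{proof}

Next we show that $O$ is large whenever $Z$ is large.

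\begin{proposition}\label{prop:ones}
$|O|\ge\dfrac{|Z|^2}{k^2m}-(L+1)n$.
\end{proposition}

\begin{proof}
Each vertex $v$ lies in at most $Ld(v)$ scattered triangles. Indeed, if it lies in any, then $v\in Q\cap Q'$ for two hubs $Q,Q'$. The vertex of the triangle in $Q\setminus Q'$ can be chosen in at most $d(v)$ ways and determines the third hub $Q''$. There are then fewer than $L$ choices for the vertex in $Q'\cap Q''$.

Let $z(v)$ be the number of edges of $Z$ at $v$. By \eqref{eq:turan}, their other ends span at least $z(v)^2/(2k)-z(v)/2$ edges. Each such edge lies in $O$ unless it forms a scattered triangle with $v$. Writing $o(v)$ for the number of edges of $O$ inside $N(v)$, we obtain
\[o(v)\ge\frac{z(v)^2}{2k}-\Bigl(L+\frac12\Bigr)d(v).\]
The common neighborhood of the ends of an edge has independence number at most $k$. By \eqref{eq:CW},
\[\sum_v\frac{o(v)}{d(v)+1}=\sum_{ab\in O}\ \sum_{v\in N(a)\cap N(b)}\frac1{d(v)+1}\le k|O|.\]
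On the other hand, the Cauchy--Schwarz inequality and $|Z|\le m$ give
\[\sum_v\frac{z(v)^2}{d(v)+1}\ge\frac{4|Z|^2}{2m+n}\ge\frac{2|Z|^2}m-n.\]
Combining the three displays yields $k|O|\ge|Z|^2/(km)-(L+1)n$.
\end{proof}

Inside a clique there is a stronger comparison between $Z$ and $O$. It will pay for the scattered triangles.

\begin{lemma}\label{lem:cherries}
In any graph $H$, at least $|E(H)|-\frac12|V(H)|$ pairs of vertices have a common neighbor.
\end{lemma}

\begin{proof}
A nonisolated vertex $a$ belongs to at least
\[\max_{v\in N(a)}d(v)-1\ \ge\ \sum_{v\in N(a)}\frac{d(v)}{d(a)}-1\]
such pairs. Summing over $a$ counts each pair twice. In this sum an edge $av$ contributes $d(v)/d(a)+d(a)/d(v)\ge2$, so the total is at least $2|E(H)|-|V(H)|$.
\end{proof}

\begin{proposition}\label{prop:fullcover}
$\tau(G)\le2t-\frac12|O|+\frac14(L+2)n$.
\end{proposition}

\begin{proof}
For each hub $Q$, let $Q^-$ be the set of its vertices that lie in junctions with fewer than $L$ vertices. Let $E_Q$ be the edge set of the clique $Q^-$, and let $E_0=\bigcup_Q E_Q$. Every scattered triangle has all its edges in $E_0$.

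All triangles inside $Q^-$ belong to $\cF_L$. Applying Lemma~\ref{lem:cherries} to the graph $(Q^-,E_Q\cap Z)$ therefore gives
\[|E_Q\cap Z|\le|E_Q\cap O|+\tfrac12|Q^-|.\]
Every vertex lies in at most two sets $Q^-$. An edge that lies in two sets $E_Q$ is inside a junction with fewer than $L$ vertices, and there are at most $Ln/2$ such edges. Summing over the hubs,
\[|E_0\cap Z|\le|O|+\tfrac12Ln+n.\]
The result now follows from Proposition~\ref{prop:round}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Put $\delta=1/(12k^2)$, so that $\delta\le1/48$.

\medskip\noindent\textbf{Case 1:} \textit{$|Z|\le6m/25$.} Proposition~\ref{prop:round} gives $t\ge19m/75$, so
\[(2-\delta)t\ge\frac{95}{48}\cdot\frac{19}{75}\,m\ge\frac m2+\frac m{1000}.\]
Every graph has a bipartite subgraph with at least half its edges. Hence $\tau(G)\le m/2$, and the bound follows.

\medskip\noindent\textbf{Case 2:} \textit{$|Z|>6m/25$.} Propositions~\ref{prop:ones} and~\ref{prop:fullcover} give
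\[\tau(G)\le2t-\frac{18m}{625k^2}+(L+1)n.\]
Since $t\le m/3$, we have $2t\le(2-\delta)t+m/(36k^2)$. Finally, $\frac{18}{625}-\frac1{36}>\frac1{1000}$.
\end{proof}

\section{Packing in Large Pieces}\label{sec:pieces}

The proof of Haxell and R\"odl \cite{HaxellRodl} combines regularity with the nibble method. We use the same two ingredients, but apply regularity only through the removal lemma, and only inside subgraphs whose squared orders have sum $O(m+n)$. This replaces the error $o(n^2)$ by $o(m+n)$.

We need two known results. The first is Kahn's fractional form of the Frankl--R\"odl--Pippenger theorem, applied to the $3$-uniform hypergraph whose vertices are the edges of $G$ and whose hyperedges are its triangles. Two edges lie in at most one triangle, so the codegree hypothesis becomes a bound on individual weights.

\begin{theorem}[Kahn \cite{Kahn}]\label{thm:kahn}
For every $\eta>0$ there is $D$ such that the following holds for every graph $G$. If $y$ is a fractional packing of triangles with $y(T)\le1/D$ for all $T$, then $\nu(G)\ge(1-\eta)\sum_T y(T)$.
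\end{theorem}

\begin{theorem}[Ruzsa--Szemer\'edi \cite{RS}]\label{thm:RS}
For every $\gamma>0$ there is $\beta>0$ such that every $s$-vertex graph with at most $\beta s^3$ triangles can be made triangle-free by deleting at most $\gamma s^2$ edges.
\end{theorem}

We use the following standard colored version.

\begin{corollary}\label{cor:colored}
For all $r$ and $\gamma>0$ there is $\beta>0$ with the following property. Color the edges of an $s$-vertex graph with $r$ colors, and declare some multisets of three colors to be bad. If at most $\beta s^3$ triangles have a bad multiset of colors, then some set of at most $\gamma s^2$ edges meets all these triangles.
\end{corollary}

\begin{proof}
For each ordered triple $(i,j,h)$ that forms a bad multiset, take three copies of the vertex set. Join the first and second copies by the edges of color $i$, the second and third by those of color $j$, and the third and first by those of color $h$. This graph has $3s$ vertices and at most $6\beta s^3$ triangles. For small enough $\beta$, Theorem~\ref{thm:RS} destroys these triangles with at most $\gamma s^2/r^3$ edges. Project the deleted edges to the original graph, and take the union over the at most $r^3$ triples.
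\end{proof}

\begin{proposition}\label{prop:pieces}
For all $K\ge1$ and $\eps\in(0,1)$ there is $L$ such that the following holds. Let $\cP$ be a family of subgraphs of $G$ such that
\begin{enumerate}[(a)]
\item every member of $\cP$ has at least $L$ vertices;
\item $\sum_{P\in\cP}|V(P)|^2\le K(m+n)$; and
\item every triangle of $G$ lies in at most $K$ members of $\cP$.
\end{enumerate}
If $\cF$ is the family of triangles lying in some member of $\cP$, then
\[\tau^*(\cF)\le\nu(G)+\eps(m+n).\]
\end{proposition}

\begin{proof}
Put $\eta=\eps/5$, and take $D$ from Theorem~\ref{thm:kahn}. Let $r=\lceil1/\eta\rceil+1$, and take $\beta$ from Corollary~\ref{cor:colored} with $\gamma=\eta/K$. Choose $L\ge KD/(\eta^2\beta)$.

Let $\sigma$ be the greatest total weight of a fractional packing of $\cF$ in which every weight is at most $1/D$. We have $\sigma\le m$, so Theorem~\ref{thm:kahn} gives $\sigma\le\nu(G)+\eta m$. By duality there are $x\colon E(G)\to[0,1]$ and $w\colon\cF\to[0,\infty)$ such that
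\[x(T)+w(T)\ge1\quad\text{for all }T\in\cF,\qquad\sum_e x(e)+\frac1D\sum_T w(T)=\sigma.\]

Define $x'(e)=\eta\bigl(\lceil x(e)/\eta\rceil+1\bigr)$. This function takes at most $r$ values, and $x\le x'-\eta\le x+\eta$. In particular,
\[\sum_e x'(e)\le\nu(G)+3\eta m.\]
Call $T\in\cF$ \emph{deficient} if $x'(T)<1$. A deficient triangle has $w(T)>\eta$, so there are at most $Dm/\eta$ of them. If we color each edge $e$ by $x'(e)$, then the deficiency of a triangle of $\cF$ depends only on its colors.

Let $P\in\cP$ have $s$ vertices and $b_P$ deficient triangles. We choose a set of edges meeting these triangles.
\begin{itemize}
\item If $b_P\le\beta s^3$, then Corollary~\ref{cor:colored} supplies such a set of size at most $\eta s^2/K$. By (b), these sets have total size at most $\eta(m+n)$.
\item If $b_P>\beta s^3$, then take all edges of $P$. By (a), their number is at most $s^2\le b_P/(\beta L)$. By (c), $\sum_P b_P\le KDm/\eta$. Hence these sets have total size at most $KDm/(\eta\beta L)\le\eta m$.
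\end{itemize}
Adding $1$ to $x'$ on every chosen edge gives a fractional cover of $\cF$ of total weight at most $\nu(G)+5\eta(m+n)$.
\end{proof}

\section{Strips and Hubs}\label{sec:strips}

We first derive Lemma~\ref{lem:structure} from the structure theory of claw-free graphs, which originates with Chudnovsky and Seymour \cite{CS}. The most convenient version for us is due to Faenza, Oriolo, and Stauffer.

Take vertex-disjoint graphs $H_1,\dots,H_p$, each with one or two designated cliques, and partition the family of all designated cliques into classes. The resulting \emph{composition} is obtained from $H_1\cup\dots\cup H_p$ by making the union of each class into a clique. The \emph{net} is the six-vertex graph obtained by attaching a pendant edge to each vertex of a triangle. Call a graph \emph{basic} if it has independence number at most $3$, or if it has no induced claw and no induced net.

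\begin{theorem}[Faenza--Oriolo--Stauffer \cite{FOS}]\label{thm:FOS}
Every connected claw-free graph is basic or is a composition of basic graphs.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
Apply Theorem~\ref{thm:FOS} to each component of $G$. Let $J$ be the union of the basic graphs, and let the hubs be the unions of the classes. Conditions (i) and (ii) hold by construction. It remains to show that a basic graph has local independence at most $7$.

This is clear when the independence number is at most $3$, so suppose that there is no induced claw or net. Fix a vertex $v$, and let $U$ be an independent set of vertices at distance exactly $2$ from $v$. For $u\in U$, choose a common neighbor $a_u$ of $u$ and $v$. The vertex $a_u$ has no second neighbor $u'\in U$, since otherwise $a_u$ would be the center of a claw with leaves $v,u,u'$. In particular, the vertices $a_u$ are distinct.

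No three of the $a_u$ are independent, since all are adjacent to $v$. If $|U|\ge6$, then three of them form a triangle, by Ramsey's theorem. Together with the corresponding vertices of $U$, they induce a net. Hence $|U|\le5$. An independent set has at most two vertices in $N[v]$, which gives the bound $7$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pack}]
Put $\eta=\eps/4$ and $K=2\ell^2+31/\eta^2$. Take $L$ from Proposition~\ref{prop:pieces} with parameters $K$ and $\eta$. We build a family $\cP$ of subgraphs and a set $Y$ of edges so that each triangle of $\cF_L$ lies in a member of $\cP$ or meets $Y$. There are four kinds of triangles to consider.

\medskip\noindent\textbf{Case 1:} \textit{Triangles with at least two edges in $J$.}
Let $I$ be a maximal independent set in $J$. For $u\in I$, let $S_u$ be the set of vertices at distance at most $2$ from $u$ in $J$. Every closed neighborhood in $J$ lies in some $S_u$, so the vertex set of each triangle of this kind does too.

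By (iii), each vertex lies in at most $\ell$ of the sets $S_u$, and $\alpha(J[S_u])\le\ell$. Thus \eqref{eq:turan} gives
\[\sum_{u\in I}|S_u|^2\le\ell^2(2m+n).\]
Put $G[S_u]$ in $\cP$ if $|S_u|\ge L$, and otherwise put its edges in $Y$. This adds at most $\ell Ln/2$ edges to $Y$.

\medskip\noindent\textbf{Case 2:} \textit{Triangles inside a hub.}
Each vertex lies in at most two hubs, so $\sum_Q|Q|^2\le2(2m+n)$. Put $G[Q]$ in $\cP$ if $|Q|\ge L$, and otherwise put its edges in $Y$. This adds at most $Ln$ edges to $Y$.

\medskip
Any remaining triangle $uvw$ has two edges outside $J$, say $uv$ and $vw$. These lie in hubs $Q$ and $Q'$, respectively. Since the triangle lies in no hub, we have $u\notin Q'$ and $w\notin Q$. The edge $uw$ either belongs to $J$ or lies in a third hub.

\medskip\noindent\textbf{Case 3:} \textit{The edge $uw$ belongs to $J$.}
Here $u$ and $w$ lie in one strip, which meets both $Q$ and $Q'$. For each strip $R$ meeting two hubs $Q,Q'$, put
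\[X=(V(R)\cap Q)\setminus Q',\qquad X'=(V(R)\cap Q')\setminus Q,\qquad W=Q\cap Q'.\]
Let $P_R$ be the tripartite graph formed by the edges of $G$ between different sets among $X,X',W$. Every triangle of this kind lies in some $P_R$. Write $\mu=\max(|X|,|X'|)$.

If $\mu<\eta|W|$, then put all edges between $X$ and $X'$ in $Y$. There are at most $\eta|W||X|$ of them. Each ordered pair in $W\times X$ is an edge of $G$, and its second vertex determines $R$. Hence these strips add at most $2\eta m$ edges in total.

If $\mu\ge\eta|W|$ and $P_R$ has fewer than $L$ vertices, then again put all edges between $X$ and $X'$ in $Y$. These strips add at most $\sum_R L|X|\le Ln$ edges.

Put every remaining $P_R$ in $\cP$. It has at most $3\mu/\eta$ vertices. The sets $X$ and $X'$, taken over all strips, are pairwise disjoint cliques. The squared orders of these graphs therefore sum to at most $9(2m+n)/\eta^2$.

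A triangle lies in at most one graph $P_R$. Indeed, its vertices in $X$ and $X'$ are precisely those that lie in only one hub, and they determine $R$.

\medskip\noindent\textbf{Case 4:} \textit{The edge $uw$ lies in a third hub.}
Consider three pairwise intersecting hubs. Let $W_1,W_2,W_3$ be their pairwise intersections, with sizes $w_1\ge w_2\ge w_3$. The edges between these sets form a complete tripartite subgraph of $G$, and each triangle of this kind lies in such a subgraph. An edge of the subgraph determines two junctions and hence all three hubs. Thus different triples of hubs give edge-disjoint subgraphs.

If $w_1<L$, then all triangles of the subgraph are scattered, and we do nothing. If $w_1\ge L$ and $w_2<\eta w_1$, then put the $w_2w_3\le\eta w_1w_3$ edges between $W_2$ and $W_3$ in $Y$. By edge-disjointness, this adds at most $\eta m$ edges in total. Otherwise put the subgraph in $\cP$. Its squared order is at most $9w_1^2\le9w_1w_2/\eta$, so these squared orders sum to at most $9m/\eta$.

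\medskip
Every member of $\cP$ has at least $L$ vertices. Adding the bounds from the four cases gives
\[\sum_{P\in\cP}|V(P)|^2\le K(m+n)\qquad\text{and}\qquad|Y|\le3\eta m+(\ell+2)Ln.\]
Each triangle lies in at most $\ell+4\le K$ members of $\cP$, so Proposition~\ref{prop:pieces} applies. Take the fractional cover that it provides and add $1$ on the edges of $Y$. This covers $\cF_L$, and therefore
\[\tau^*(\cF_L)\le\nu(G)+\eta(m+n)+|Y|\le\nu(G)+\eps m+\bigl((\ell+2)L+1\bigr)n.\qedhere\]
\end{proof}

This completes the proofs of Theorems~\ref{thm:claw} and~\ref{thm:local}.

\section{Larger Stars}\label{sec:stars}

To prove Theorem~\ref{thm:equiv}, we arrange many edge-disjoint copies of a counterexample so that they create no further triangles and their neighborhoods overlap heavily. Encoding copies of a graph by concurrent lines is a familiar device from applications of the removal lemma. The overlap lets us bound the independence number of every neighborhood by adding few edges.

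\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Let $H$ satisfy $\tau(H)\ge2\nu(H)+1$. We may assume that $H$ has no isolated vertices. Let it have $h$ vertices and $g$ edges, and put $r=2g+1$. Let $q\ge h$ be prime. Assign distinct elements $a_u\in\mathbb F_q$ to the vertices $u$ of $H$, and put $b_u=(1,a_u,a_u^2)$. Any three of these vectors are linearly independent.

Define a graph $G_0$ whose vertices are the lines in $\mathbb F_q^3$ with direction $b_u$ for some $u$. Two lines with directions $b_u$ and $b_v$ are adjacent when they meet and $uv\in E(H)$. Every vertex of $G_0$ has degree at least $q$.

The lines through each point form a copy of $H$, and these $q^3$ copies partition $E(G_0)$. Three pairwise intersecting lines that are not concurrent are coplanar, so their directions are dependent. Hence every triangle of $G_0$ lies in one of the copies. It follows that
\[\tau(G_0)=q^3\tau(H),\qquad\nu(G_0)=q^3\nu(H).\]

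For each ordered pair $(u,v)$ with $uv\in E(H)$, there are $q$ planes parallel to both $b_u$ and $b_v$. Call the set of the $q$ lines of direction $b_u$ in such a plane a \emph{sheet}. There are at most $2gq$ sheets. The neighborhood of any vertex of $G_0$ is a union of at most $h$ sheets, and every vertex lies in at most $h$ sheets.

Split each sheet into $r$ groups of size at most $\lceil q/r\rceil$, and make each group a clique. Call the resulting graph $G$. Each sheet receives at most $q^2/(2r)$ new edges, so fewer than $q^3/2$ edges are added in all. Each new edge raises $\nu$ by at most $1$ and does not lower $\tau$. Therefore
\[\tau(G)\ge2q^3\nu(H)+q^3>2\nu(G).\]
Finally, every neighborhood in $G$ is covered by at most $h(r+1)$ cliques. Thus $G$ is $K_{1,k}$-free for $k=h(r+1)+1$. This value does not depend on $q$, while the minimum degree of $G$ is at least $q$.
\end{proof}

\end{document}
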